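# Optimal Tests for Unobserved Heterogeneity via Sample Splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

Patton and Weller (2019) show that a split-sample $k$-means test of a single cluster has correct asymptotic size and is consistent against large, well-separated clusters. We strengthen their theorem to an optimality result, under weaker moment conditions. A recursive form of sample splitting gives a statistic that is asymptotically standard Normal under the null, even with cross-sectional dependence. With independent units, it has the same asymptotic power as the maximin test for Gaussian data with known variances. Adding a screening step gives a test that reaches the sharp Gaussian detection boundary for every configuration of clusters, down to a single outlying unit. The errors need only $2+\delta$ moments, and their variances and distributions may be unknown and different for every unit. These power results hold whenever $T/\log N\to\infty$, and we prove that this condition cannot be weakened. With bounded variances, maximin power needs no condition on the relative size of $N$ and $T$.

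**J.E.L. codes:** C12, C38.

# 1 Introduction

Grouping the units of a panel into a few clusters is a popular way to allow for heterogeneity without estimating a parameter for every unit (e.g., Bonhomme and Manresa, 2015). A clustering algorithm returns groups whether or not any exist, so a test of the hypothesis of a single cluster is needed. A failure to reject is informative only if the test would have found the clusters that the data are able to reveal.

Patton and Weller (2019), henceforth PW, study $N$ units observed on $T$ dates. They run $k$-means on some dates and compare the cluster means on the others. Their Theorem 1 gives a $\chi^2$ null limit under four moments, allowing each unit its own error distribution. It also gives consistency when the cluster means are a fixed distance apart and every cluster holds a fixed share of the units.

Later work falls into three strands. The first conditions on the estimated clusters in place of splitting the sample (Chen and Witten, 2023; Akgün and Okui, 2025; Akgün *et al.*, 2025). Its aim is valid inference on those clusters rather than optimal power.

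The second uses quadratic statistics (Akritas and Papadatos, 2004; Pesaran and Yamagata, 2008; Breitung *et al.*, 2016; Lu and Su, 2017), which detect widespread differences of order $N^{-1/4}T^{-1/2}$. Raiola and Salish (2025) derive the local power of three such tests against grouped alternatives. For the variance-weighted test of Pesaran and Yamagata they obtain the same power function as in our Theorem 1(b), assuming nine moments, bounded variances and $\sqrt N/T\to0$. The two unweighted tests can lose power under heteroskedasticity. All three share one detection boundary, which is far from optimal for small clusters.

The third strand concerns sparse signals. With a known null distribution, the sharp boundary is due to Ingster (1997), Donoho and Jin (2004) and, for general mixtures, Cai and Wu (2014). The closest results with unknown distributions are those of Delaigle *et al.* (2011) and Stoepker *et al.* (2024). The former allow heterogeneous errors, but take $T$ to be a power of $N$ and obtain a boundary above the Gaussian one over part of the range. The latter reach the Gaussian boundary in exponential families, with $T/(\log N)^3\to\infty$ and with all observations identically distributed under the null. Li *et al.* (2023) obtain rates, without sharp constants, in a related change-point problem with heavy tails.

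This paper keeps the model of PW, reduces four moments to $2+\delta$, and proves three results.

1. A recursive split-sample test has asymptotically exact size and attains the Gaussian maximin power bound (Theorem 1).
2. With a screening step, it is consistent whenever an explicit index of heterogeneity diverges. Up to an arbitrarily small rescaling of the means, this condition is necessary even for a researcher who knows the error distribution, the cluster means and the cluster sizes (Theorem 2).
3. The requirement $T/\log N\to\infty$, used for the second result and for the first when variances are unrestricted, is necessary (Theorem 3).

To our knowledge, no earlier test reaches the Gaussian boundary over its whole range with unknown, heterogeneous error distributions. A change of statistic is unavoidable: Proposition 1 shows that the $k$-means test attains neither bound.

Several ingredients are borrowed. Evaluating a direction learned from past data on new data appears in Luedtke and van der Laan (2018), Kim and Ramdas (2024), Liu *et al.* (2024) and Chatterjee and Ramdas (2025). Screening before testing appears in Haupt *et al.* (2011) and Li *et al.* (2023), and Fan *et al.* (2015) add a screening component to a quadratic test. We use the clipped means of Catoni and Giulini (2018) and the metric median of Hsu and Sabato (2016). Our lower bounds adapt the treatment of permutation mixtures in Han and Niles-Weed (2024) and the moment-matching method of, e.g., Wu and Yang (2019).

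Section 2 states the results and Section 3 concludes. Proofs are in the appendix.

# 2 Testing for multiple clusters

We begin with the recursive test, then add the screening step, and finally examine the $k$-means test and short panels.

## 2.1 Main result

We observe $Y_{it}\in\mathbb R^d$ for $i=1,\dots,N$ and $t=1,\dots,T$. Write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Assumption 1:** (a) $Y_{it}=m_i+\Sigma_i^{1/2}\eta_{it}$, where $\Sigma_i$ is positive definite. The $\eta_{it}$ are independent over $i$ and $t$, and $\eta_{it}\sim F_i$ has mean zero and covariance $I_d$. (b) $E|\eta_{it}|^q\le\kappa$ for fixed $q\in(2,3]$ and $\kappa<\infty$. (c) $d$ is fixed and $N,T\to\infty$.

The $m_i$, $\Sigma_i$ and $F_i$ may all change with $(N,T)$, so our limits are uniform over them. Stack the units as $Y_t=m+\varepsilon_t\in\mathbb R^{dN}$, and let $\Sigma=V[\varepsilon_t]$. For size we need less than Assumption 1.

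**Assumption 1′:** The $\varepsilon_t$ are *iid* with mean zero and positive definite $\Sigma$. For fixed $q\in(2,3]$ and $\kappa$, $E|a'\varepsilon_t|^q\le\kappa(a'\Sigma a)^{q/2}$ for all $a$. Finally $T\to\infty$, while $N\ge2$ and $d$ are arbitrary.

Assumption 1 implies Assumption 1′, with a different $\kappa$, by Rosenthal's inequality. Assumption 1′ permits arbitrarily strong cross-sectional correlation. The null hypothesis is:

**Assumption 2:** $m_1=\dots=m_N$.

We measure departures from it by

$$r_i(\mu)=\sqrt T\,|\Sigma_i^{-1/2}(m_i-\mu)|,\qquad \lambda=\min_{\mu\in\mathbb R^d}\sum_{i=1}^N r_i(\mu)^2. \tag{1}$$

Choose an integer $R$ with $\sqrt T\le R\le T/8$. The first $2R$ dates form a sample $\mathcal R$, used for weights. The next $2R$ form a sample $\mathcal V$, used for standard errors. The remaining $P=T-4R$ form the testing sample $\mathcal P$. The differences $D_k=(Y_{2k}-Y_{2k-1})/\sqrt2$, $k\le 2R$, have mean zero and covariance $\Sigma$ for any $m$. Let $D_{ik}$ be the $i$th block of $D_k$, and put

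$$\hat v(a)=\frac1R\sum_{k=R+1}^{2R}(a'D_k)^2 .$$

Let $W=\mathrm{diag}\{W_1,\dots,W_N\}$ be positive definite weights computed from $\mathcal R$. We use one of two designs, for short and long panels.

*Design S.* Take $R=\lceil\sqrt T\rceil$ and $W_i=\big(R^{-1}\sum_{k\le R}D_{ik}D_{ik}'+I_d/\log\min\{N,T\}\big)^{-1}$.

*Design L.* Take $R=\min\{\lceil\sqrt{T\log(NT)}\rceil,\lfloor T/8\rfloor\}$ and $K=\lceil\log N\rceil$. For each $i$, average $D_{ik}D_{ik}'$ over each of $K$ disjoint blocks of $\lfloor R/K\rfloor$ indices $k\le R$. Measure the distance between matrices by $\min\{t\ge0:e^{-t}A_1\le A_2\le e^tA_1\}$, taken as infinite if either is singular. Select the block average that is the center of the smallest ball containing more than half of the $K$ averages, and let $W_i$ be its inverse. If the blocks are empty or no such ball has finite radius, let $W_i=I_d$.

**Assumption 3:** Either (L) $T/\log N\to\infty$ and Design L is used, or (S) the eigenvalues of all $\Sigma_i$ lie in a fixed compact subset of $(0,\infty)$ and Design S is used.

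Case (L) places no restriction on the variances. Case (S) places none on the relative growth of $N$ and $T$.

Let $J=\iota_N\otimes I_d$, where $\iota_N$ is a vector of ones, and call $a$ a *contrast* if $J'a=0$. Under the null, $a'm=0$ for every contrast. Define

$$\Pi=I-J(J'WJ)^{-1}J'W,\qquad M=\Pi'W\Pi=W\Pi .$$

Relabel the dates in $\mathcal P$ as $1,\dots,P$. Let $S_n=\sum_{t\le n}Y_t$ and $a_n=MS_n$, replacing $a_n$ by a fixed nonzero contrast if it vanishes. The contrast $a_n$ describes the heterogeneity seen up to date $n$, and we evaluate it on date $n+1$:

$$Z=\sum_{n=1}^{P-1}\omega_n\frac{a_n'Y_{n+1}}{\hat v(a_n)^{1/2}},\qquad \omega_n^2=\frac{2n}{P(P-1)}. \tag{2}$$

In test statistics, a term with zero denominator is set to zero.

**Theorem 1** *(a) Under Assumptions 1′ and 2, for any weights computed from $\mathcal R$,*
$$Z\xrightarrow{d}N(0,1).$$

*(b) Under Assumptions 1 and 3, for any means and any $\alpha\in(0,1)$,*
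$$\Pr(Z>z_\alpha)-\Phi\Big(\frac{\lambda}{\sqrt{2dN}}-z_\alpha\Big)\to0 .$$

*(c) Let the errors in Assumption 1 be Gaussian with known $\Sigma_i$, and fix $x>0$. For any test of asymptotic level $\alpha$ there are means with $\lambda/\sqrt{2dN}\to x$ at which its power is at most $\Phi(x-z_\alpha)+o(1)$. If the $\Sigma_i$ are equal, these means can be taken to form at most $2d$ clusters.*

*(d) Let Assumption 1 hold with $\max_i\|\Sigma_i\|=O(1)$, and use Design S. If there are two clusters whose shares of the units, and whose distance from each other, are bounded away from zero, then $Z\xrightarrow{p}\infty$.*

Parts (a) and (d) give both conclusions of PW's Theorem 1 under weaker conditions. (An upper bound on the variances is implicit in their consistency result, since otherwise $\lambda$ could tend to zero.) Part (b) replaces their sufficient condition for consistency by the whole power function, and no number of clusters has to be chosen. Part (c) is the classical Gaussian bound, included to show that (b) is optimal.

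## 2.2 Clusters of any size

The condition $\lambda/\sqrt N\to\infty$ is optimal in the worst case, but small clusters can be found with much smaller $\lambda$. Let $\ell=\sqrt{2\log N}$, and define the nondecreasing function

$$\psi(r)=\begin{cases}N^{-1/2}(e^{r^2/2}-1), & 0\le r\le\ell/2,\\ e^{-(\ell-r)^2/2}, & \ell/2<r\le\ell,\\ \infty, & r>\ell.\end{cases}$$

Our index of heterogeneity is

$$\Psi(\rho)=\inf_{\mu\in\mathbb R^d}\sum_{i=1}^N\psi\big(\rho\,r_i(\mu)\big),\qquad\rho>0. \tag{3}$$

For each integer $4\le j\le\sqrt T$, put $p_j=\lfloor P/(2\sqrt j)\rfloor$ and $n_j=P-2p_j$. The first $n_j$ dates of $\mathcal P$ are used to screen the units. With $\hat\mu_j=(J'WJ)^{-1}J'WS_{n_j}/n_j$ and $\mathrm{clip}(x)=x/\max\{1,|x|\}$, define

$$U_{ij}=\sum_{t=1}^{n_j}\mathrm{clip}\Big(\frac{j}{\sqrt{n_j}}W_i^{1/2}(Y_{it}-\hat\mu_j)\Big),\qquad \mathcal I_j=\{i:|U_{ij}|>j^2\}.$$

Thus $\mathcal I_j$ holds the units that appear to be more than $j$ standard errors from the center. Let $\bar Y_j^{(1)}$ and $\bar Y_j^{(2)}$ be the averages of $Y_t$ over the two remaining blocks of $p_j$ dates, and define

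$$M_j=\Pi'\,\mathrm{diag}\{W_i\mathbf 1\{i\in\mathcal I_j\}\}\,\Pi,\qquad a^{(j)}=M_j\bar Y_j^{(1)},\qquad Z_j=\frac{\sqrt{p_j}\,a^{(j)\prime}\bar Y_j^{(2)}}{\hat v(a^{(j)})^{1/2}} .$$

Fix $\beta\in(0,\alpha)$, and let $b>0$ solve $\sum_{j\ge4}\{1-\Phi(bj^{2/3})\}=\beta$. For example, $b=1$ corresponds to $\beta<0.01$. The *combined test* rejects if

$$Z>z_{\alpha-\beta}\quad\text{or}\quad Z_j>bj^{2/3}\ \text{ for some } j. \tag{4}$$

**Theorem 2** *(a) Under Assumptions 1′ and 2, the combined test rejects with probability at most $\alpha+o(1)$.*

*(b) Under Assumptions 1 and 3(L), if $\Psi(\rho)\to\infty$ for some fixed $\rho<1$, it rejects with probability tending to one.*

*(c) Let the errors in Assumption 1 be Gaussian with a known common covariance, and suppose $\Psi(\rho)=O(1)$ for some fixed $\rho>1$. There is a constant $C$ with the following property. If a test rejects with probability at most $\alpha$ when all means equal $\bar m=N^{-1}\sum_im_i$, then its power, averaged over all permutations of $(m_1,\dots,m_N)$, is at most $C\sqrt\alpha+o(1)$. In particular, no test has both error probabilities tending to zero.*

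These statements apply to each configuration of means separately. Take the variances to be equal, and consider an oracle who has Gaussian data and knows everything except which unit has which mean. If the oracle can detect a configuration after its distances are shrunk by some factor below one, then the combined test detects the original configuration, whatever the $F_i$. By taking $\beta$ small, the test also comes arbitrarily close to the bound in Theorem 1(c).

For example, let the variances be equal and let $N^{1-\zeta}$ units lie $\sqrt{2\tau\log N}$ standard errors from the rest. The index gives the threshold $\tau=\zeta-1/2$ for $1/2<\zeta\le3/4$, and $\tau=(1-\sqrt{1-\zeta})^2$ for $3/4<\zeta\le1$. This is the boundary of Ingster (1997) and Donoho and Jin (2004).

Sample splitting is what makes this boundary reachable under Assumption 1. Higher criticism compares the number of screened units with its null expectation, which requires very accurate tail probabilities. Here the screened units are tested on fresh data. Size then requires no tail approximation, and power requires one only on the logarithmic scale.

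## 2.3 Further results

### 2.3.1 Power of the $k$-means test

Let $F$ be the statistic in PW's Theorem 1, with $G$ fitted clusters and the dates split in half. As in their paper, each fitted cluster must hold at least a fixed positive share of the units, which we take to be below $1/G$.

**Proposition 1** *Let Assumption 1 hold with Gaussian errors and $\Sigma_i=I_d$.*

*(a) Let $d=1$ and $G=2$, with two equal clusters whose means are $\pm\delta/\sqrt T$. If $\lambda/\sqrt{2N}\to x\in(0,\infty)$, then $F$ converges in distribution to a noncentral $\chi_1^2$ with noncentrality $x^2/\pi$.*

*(b) For any fixed $d$ and $G$, if $\min_\mu\sum_ir_i(\mu)=o(\sqrt N)$, then $F\xrightarrow{d}\chi^2_{d(G-1)}$, so power tends to size.*

At $x=2.5$ and $\alpha=0.05$, part (a) gives limiting power $0.29$, against $0.80$ for $Z$. By part (b), the $k$-means test misses a single unit $N^{0.49}$ standard errors from the others. The combined test finds it at $1.01\sqrt{2\log N}$.

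### 2.3.2 Diverging $N$ and small $T$

We now show that the condition $T/\log N\to\infty$ is needed by every test. Here a test has asymptotic level $\alpha$ if its rejection probability is at most $\alpha+o(1)$ uniformly over the null panels in the stated class.

**Theorem 3** *Let Assumption 1(a) hold with $d=1$. Let $N\to\infty$ with $T\le C_0\log N$ for a constant $C_0$.*

*(a) For each $\zeta\in(0,1)$ there is a $\kappa$ such that the following holds in the class with $E\eta_{it}^4\le\kappa$ and unrestricted variances. Let $\mu_2>0$ be any sequence. Every test of asymptotic level $\alpha$ has power at most $\alpha+o(1)$ against some panel with two clusters, with means $0$ and $\mu_2$, each containing at least $N^{1-\zeta}$ units with $N(0,1)$ errors.*

*(b) In the class of Gaussian panels with variances in $[1,2]$, there is a $\rho<1$ such that every test of asymptotic level $\alpha$ has power at most $\alpha+o(1)$ against some panel with $\Psi(\rho)\to\infty$.*

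In part (a), $\lambda\ge TN^{1-\zeta}\mu_2^2/2$ is as large as we please. So Theorem 1(b) fails for every test if both restrictions in Assumption 3 are dropped. Part (b) shows that Theorem 2(b) needs $T/\log N\to\infty$ even with Gaussian errors and bounded variances.

# 3 Conclusion

When $T/\log N\to\infty$, ignorance of the variances and error distributions costs nothing to first order in testing for a single cluster. Split-sample tests attain the Gaussian maximin power and the Gaussian detection boundary. When $T=O(\log N)$, no test does so in the same generality. Our results are asymptotic, and we have not studied finite-sample performance. The exact boundary for $T=O(\log N)$, the critical case $\rho=1$, and optimality under serial dependence remain open.

# Appendix: Proofs

Below, $c$ and $C$ are positive constants that may change between lines. Write $v(a)=a'\Sigma a$ and $u(a)=v(a)/\hat v(a)\in(0,\infty]$. We pass to subsequences freely, since it suffices that every subsequence have a further one along which the claim holds.

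We repeatedly use the von Bahr–Esseen bound: an average of $n$ independent centered variables with bounded moments of order $q/2$ exceeds $\delta$ in absolute value with probability at most $C_\delta n^{1-q/2}$.

**Lemma 1** *Under Assumption 1′, take at most $T$ nonzero random vectors $a$, each independent of the $\mathcal V$ sample. With probability tending to one, $u(a)\le2$ for all of them. Also, $\Pr(|u(a)-1|>\delta)\to0$ uniformly over them, for each $\delta>0$.*

**Proof of Lemma 1.** Given $a$, the $R$ variables $(a'D_k)^2/v(a)$ are *iid* and nonnegative, with mean one and bounded moments of order $q/2$. This gives the second claim. Capping them at a large constant leaves their mean above $3/4$, so Hoeffding's inequality gives $\Pr(u(a)>2)\le e^{-cR}$. Finally $Te^{-cR}\to0$. ∎

Define

$$Q=m'Mm,\qquad B=\Sigma^{1/2}M\Sigma^{1/2},\qquad \Delta_i=\|\Sigma_i^{1/2}W_i\Sigma_i^{1/2}-I_d\|.$$

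**Lemma 2** *Under Assumptions 1 and 3, $TQ=\lambda(1+o_p(1))$ and $\|B-I\|_F=o_p(\sqrt N)$. In case (L), also $\max_i\Delta_i\xrightarrow{p}0$.*

**Proof of Lemma 2.** In case (L) the block length diverges. Hence a block average is farther than $\delta$ from $\Sigma_i$, in the metric of Design L, with probability at most some $p\to0$ that does not depend on $i$. Suppose more than half of unit $i$'s averages are within $\delta$ of $\Sigma_i$. Then the selected ball has radius at most $2\delta$ and contains one of them, so its center is within $3\delta$ of $\Sigma_i$. The supposition fails for some $i$ with probability at most $N2^Kp^{K/2}\to0$. Thus $\max_i\Delta_i\xrightarrow{p}0$.

In case (S), $\Delta_i\le C\log T$ always. For small $\delta$, we have $\Delta_i\le C\delta+o(1)$ outside an event of probability $C_\delta R^{1-q/2}$. Hence $\max_iE\Delta_i^2\to0$.

In both cases, therefore,

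$$\sum_iw_i\Delta_i^2\xrightarrow{p}0\quad\text{for any nonrandom } w_i\ge0 \text{ with }\sum_iw_i=1. \tag{5}$$

Let $B_0=\Sigma^{1/2}W\Sigma^{1/2}$. For nonrandom unit vectors $x,y\in\mathbb R^{dN}$, (5) gives $|x'(B_0-I)y|\le(\sum_i\Delta_i^2|x_i|^2)^{1/2}=o_p(1)$. Apply this to an orthonormal basis of the span of $\Sigma^{-1/2}m$ and the columns of $\Sigma^{-1/2}J$, which has dimension at most $d+1$. Uniformly in $\mu$,

$$(m-J\mu)'W(m-J\mu)=(1+o_p(1))\,(m-J\mu)'\Sigma^{-1}(m-J\mu).$$

Minimizing over $\mu$ gives the first claim.

By (5), $\|B_0-I\|_F=o_p(\sqrt N)$. The matrix $B_0-B$ has rank $d$ and lies between $0$ and $B_0$. So $\|B_0-B\|_F\le\sqrt d\,\|B_0\|=o_p(\sqrt N)$, which gives the second claim. ∎

**Proof of Theorem 1.** Let $u_n=\min\{u(a_n),2\}$ and $g_n=a_n'm/v(a_n)^{1/2}$. By Lemma 1, with probability tending to one $Z=Z^\circ+\Gamma$, where

$$Z^\circ=\sum_n\omega_nu_n^{1/2}\frac{a_n'\varepsilon_{n+1}}{v(a_n)^{1/2}},\qquad \Gamma=\sum_n\omega_nu_n^{1/2}g_n .$$

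The terms of $Z^\circ$ are martingale differences for the filtration generated by $\mathcal R$, $\mathcal V$ and the successive dates of $\mathcal P$. Their conditional variances sum to $\sum_n\omega_n^2u_n$, which tends to one in $L^1$ by Lemma 1. Their absolute $q$th moments sum to at most $C\sum_n\omega_n^q\to0$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives $Z^\circ\xrightarrow{d}N(0,1)$, for any $m$.

(a) Under the null every $g_n$ is zero, so $\Gamma=0$.

(b) Condition on $\mathcal R$. We may treat $W$ as a nonrandom sequence satisfying Lemma 2 with $o$ in place of $o_p$. In particular $\|B\|=o(\sqrt N)$, and by (5) at least half of the units have $\Delta_i\le1/2$. Also $P/T\to1$.

Put $\mathcal E_n=S_n-nm$, $A_n=m'MS_n$ and $V_n=|B\Sigma^{-1/2}S_n|^2$. Then $g_n=A_n/\sqrt{V_n}$ whenever $V_n>0$. Since $m'M\Sigma Mm\le Q\|B\|$,

$$EA_n=nQ,\qquad V[A_n]\le nQ\|B\|,\qquad EV_n\le n^2Q\|B\|+n\|B\|_F^2. \tag{6}$$

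We also claim that

$$|g_n|\le\sqrt{\lambda/T},\qquad \Pr(V_n<cnN)\le e^{-cN}. \tag{7}$$

The first bound is the Cauchy–Schwarz inequality applied to $a_n'm=a_n'(m-J\mu)$.

For the second, the $i$th block of $MS_n$ is $W_i(S_{in}-\tilde\mu)$ for a common $\tilde\mu$. If $\Delta_i\le1/2$ then $W_i\Sigma_iW_i\ge\Sigma_i^{-1}/4$. Arrange such units in disjoint pairs. Minimizing over $\tilde\mu$ shows that a pair $(i,k)$ contributes at least

$$\tfrac14\,|(\Sigma_i+\Sigma_k)^{-1/2}(S_{in}-S_{kn})|^2$$

to $V_n$. The first coordinate $X$ of the vector inside the norm has variance $n$, and $E|X|^q\le C(EX^2)^{q/2}$ by Rosenthal's inequality. The Paley–Zygmund inequality gives $\Pr(X^2\ge n/2)\ge c$. These events are independent across pairs, so Hoeffding's inequality proves (7).

*Case $\lambda=O(\sqrt N)$.* Write

$$B\Sigma^{-1/2}S_n=\Sigma^{-1/2}\mathcal E_n+(B-I)\Sigma^{-1/2}\mathcal E_n+nB\Sigma^{-1/2}m .$$

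The squared norm of the first term, divided by $ndN$, tends to one in probability by the von Bahr–Esseen bound across units. The other terms have expected squared norms at most $n\|B-I\|_F^2$ and $nTQ\|B\|$, both $o(nN)$. So $V_n/(ndN)\xrightarrow{p}1$, uniformly in $n$. With (6), this gives

$$\sqrt T\,g_n-\sqrt{nT}\,Q/\sqrt{dN}\xrightarrow{p}0\quad\text{uniformly in } n. \tag{8}$$

By (6) and (7), $E[Tg_n^2]\le C(T^2Q^2+TQ\|B\|)/N+\lambda e^{-cN}=O(1)$. Hence (8) holds in $L^1$, and by Lemma 1 it still does with $u_n^{1/2}g_n$ in place of $g_n$. Since $\sum_n\omega_n\le\sqrt T$ and $\sum_n\omega_n\sqrt n=\sqrt{P(P-1)/2}$, we obtain $\Gamma=\lambda/\sqrt{2dN}+o_p(1)$, as required.

*Case $\lambda/\sqrt N\to\infty$.* Write $\Gamma=\Gamma_+-\Gamma_-$, separating positive and negative terms. By (6), $EA_n^-\le V[A_n]/(nQ)\le\|B\|$. With (7) and $\sum_n\omega_nn^{-1/2}\le\sqrt2$, this gives

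$$E\Gamma_-\le C\|B\|/\sqrt N+C\sqrt\lambda\,e^{-cN}.$$

Let $H=TQ/(TQ\|B\|+\|B\|_F^2)^{1/2}$ and fix $\delta>0$. Because $TQ/\|B\|\to\infty$, (6) and Lemma 1 show that each $n\ge P/2$ satisfies

$$A_n\ge nQ/2,\qquad V_n\le EV_n/\delta,\qquad u_n\ge1/2$$

with probability at least $1-\delta-o(1)$. For such $n$, $u_n^{1/2}g_n\ge c\sqrt{\delta/T}\,H$ and $\omega_n\ge P^{-1/2}$. Markov's inequality, applied to the number of $n\ge P/2$ that fail, gives

$$\Pr(\Gamma_+\ge c\sqrt\delta\,H)\ge1-2\delta-o(1). \tag{9}$$

Here $H\ge c\sqrt\lambda\,N^{-1/4}\to\infty$ and $\Gamma_-=o_p(H)$. Thus $Z\xrightarrow{p}\infty$.

(c) The standardized time average is sufficient, and is $N(\theta,I)$ with $\theta=\sqrt T\Sigma^{-1/2}m$. Draw $\theta$ uniformly from the sphere of squared radius $\lambda=x\sqrt{2dN}$ in the orthogonal complement of the columns of $\Sigma^{-1/2}J$. The likelihood ratio against $m=0$ increases with the squared norm of the projection of the data on that complement. This norm is $\chi^2_{d(N-1)}$, with noncentrality $\lambda$ under the alternative. The Neyman–Pearson lemma and the Normal approximation bound the average power by $\Phi(x-z_\alpha)+o(1)$.

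For equal $\Sigma_i$, draw the blocks $\theta_i$ independently and uniformly from the $2d$ signed coordinate vectors of length $\delta$, where $N\delta^2=x\sqrt{2dN}$. Then $\lambda/\sqrt{2dN}\xrightarrow{p}x$. At a standardized average $X\in\mathbb R^d$, one unit's likelihood ratio is

$$e^{-\delta^2/2}\frac1d\sum_{k=1}^d\cosh(\delta X_k)=1+\frac{\delta^2}{2d}(|X|^2-d)+O(\delta^4),$$

where the remainder has mean zero and is $O(\delta^4)$ in $L^4$ under the null. The joint log-likelihood ratio thus tends to $N(-x^2/2,x^2)$ under the null, and the same bound follows.

(d) Here $\|B\|\le C\log N$ and $\|B\|_F^2\le CN\log^2N$. Also $W_i\ge cI_d$ for all but $o_p(N)$ units. Every $\mu$ is at distance at least $c$ from one of the two cluster means, so $Q\ge cN$ with probability tending to one.

Condition on such weights. The Hájek–Rényi inequality gives $\Pr(A_n\le nQ/2\text{ for some }n)\le C\|B\|/Q\to0$. So $\Gamma_-=0$ with probability tending to one. The proof of (9) applies, and $H\to\infty$. ∎

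Theorem 2 requires two more lemmas. The first describes the screening step.

**Lemma 3** *Let $X_1,\dots,X_n\in\mathbb R^d$ be iid, with a law that may depend on $n$. Suppose they have mean $\nu$, covariance tending to $I_d$, and bounded $q$th central moments. Let $j\to\infty$, $s=j/\sqrt n\to0$ and $|\nu|/s\to\theta\in[0,\infty]$. Then $U=\sum_t\mathrm{clip}(sX_t)$ satisfies, for each $y>0$,*

$$j^{-2}\log\Pr(|U|>yj^2)\to-\tfrac12(y-\theta)_+^2 .$$

*If $\theta>y$, the probability tends to one.*

**Proof of Lemma 3.** Let $\theta<\infty$, and assume $\nu/s\to\vartheta$. For fixed $\xi\in\mathbb R^d$ and all $x$,

$$\big|e^{\xi'\mathrm{clip}(x)}-1-\xi'x-\tfrac12(\xi'x)^2\big|\le C_\xi\min\{|x|^2,|x|^3\}\le C_\xi|x|^q .$$

So $Ee^{\xi'\mathrm{clip}(sX_1)}=1+s^2(\xi'\vartheta+|\xi|^2/2+o(1))$, and $j^{-2}\log Ee^{\xi'U}\to\xi'\vartheta+|\xi|^2/2$. By the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6), $U/j^2$ obeys the large deviation principle with speed $j^2$ and rate $|z-\vartheta|^2/2$. Both claims follow.

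Let $\theta=\infty$. The map $\mathrm{clip}$ is 1-Lipschitz, so $E|U-EU|^2\le Cj^2$. It suffices to show $|EU|/j^2\to\infty$. If $s|\nu|\to0$, then $|\mathrm{clip}(x)-x|\le|x|^2$ gives $|EU|\sim ns|\nu|=j^2|\nu|/s$. If $s|\nu|$ is bounded below, then $|E\,\mathrm{clip}(sX_1)-\mathrm{clip}(s\nu)|\le Cs$ gives $|EU|\ge cn=cj^2/s^2$. ∎

The next lemma bounds a permutation mixture. The complex Gaussian representation in its proof follows Han and Niles-Weed (2024).

**Lemma 4** *Let $f_i=1+h_i$, $i\le N$, be probability densities with respect to a law $P_0$, and let $\|\cdot\|_2$ be the $L^2(P_0)$ norm. Suppose $\gamma_1=\|\sum_ih_i\|_2^2=O(N)$ and $\gamma_2=\sum_i\|h_i\|_2^2=o(N)$. Let $L$ be the average of $\prod_if_{\sigma(i)}(X_i)$ over all permutations $\sigma$. Then $EL^2=O(1)$ under $P_0^{\otimes N}$.*

**Proof of Lemma 4.** Let $\mathsf G_{ik}=\int h_ih_k\,dP_0$, and let $z$ be a circular complex Gaussian vector with $Ez_i\bar z_k=\mathsf G_{ik}$. Let $e_k$ be the $k$th elementary symmetric polynomial. Expanding the product and using Wick's formula,

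$$EL^2=\frac1{N!}\sum_\sigma\prod_i(1+\mathsf G_{i\sigma(i)})=\sum_{k=0}^N\frac{(N-k)!}{N!}\sum_{|S|=|S'|=k}\mathrm{perm}\,\mathsf G_{S,S'}=\sum_{k=0}^N\frac{(N-k)!}{N!}E|e_k(z)|^2 .$$

Put $x=|\sum_iz_i|$ and $y^2=\sum_i|z_i|^2$. Since $|1+w|\le\exp(\mathrm{Re}\,w+|w|^2/2)$, Cauchy's estimate for the polynomial $\prod_i(1+wz_i)$ on $|w|=t$ gives $|e_k(z)|\le t^{-k}\exp(tx+t^2y^2/2)$. Taking $t=k/(x+\sqrt k\,y)$ yields

$$|e_k(z)|\le(e/k)^k(x+\sqrt k\,y)^k .$$

Gaussian moments and Minkowski's inequality give $Ex^{2k}\le(k\gamma_1)^k$ and $Ey^{2k}\le(k\gamma_2)^k$. Also $N!/(N-k)!\ge(N/e)^k$. Therefore

$$EL^2\le1+\sum_{k\ge1}\Big\{2e^3\Big(\frac{\gamma_1}{kN}+\frac{\gamma_2}N\Big)\Big\}^k=O(1).\quad ∎$$

**Proof of Theorem 2.** (a) Under the null $a^{(j)\prime}m=0$, and $a^{(j)}$ is independent of $\bar Y_j^{(2)}$ and of $\mathcal V$. For fixed $j$, Lyapunov's central limit theorem and Lemma 1 give $\limsup\Pr(Z_j>bj^{2/3})\le1-\Phi(bj^{2/3})$. For every $j$, Chebyshev's inequality gives

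$$\Pr\big(Z_j>bj^{2/3},\ u(a^{(j)})\le2\big)\le2b^{-2}j^{-4/3},$$

which is summable. By Lemma 1 and the reverse Fatou lemma, some $Z_j$ rejects with probability at most $\beta+o(1)$. Theorem 1(a) completes the proof.

(b) By Theorem 1(b) we may assume $\lambda=O(\sqrt N)$. Condition on $\mathcal R$ as before, so that $\max_i\Delta_i\to0$. Let

$$\mu_W=(J'WJ)^{-1}J'Wm,\qquad \hat r_i=\sqrt T\,|W_i^{1/2}(m_i-\mu_W)|.$$

Then $\hat r_i=(1+o(1))r_i(\mu_W)$ uniformly in $i$. After slightly increasing $\rho<1$,

$$\sum_i\psi(\rho\hat r_i)\to\infty,\qquad\sum_i\hat r_i^2=TQ=O(\sqrt N). \tag{10}$$

We will choose a small fixed $\delta>0$ and a sequence $j\to\infty$ with $j\le2\ell$. Such a $j$ has $j^2/T\to0$ and $n_j/T\to1$. Let $k_0$ and $k_1$ count the units in $\mathcal I_j$ with $\hat r_i\le\delta j$ and $\hat r_i>\delta j$, respectively. The choice will ensure that

$$\Pr(k_1\ge1\text{ and }k_0\le k_1^2)\to1. \tag{11}$$

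*Step 1: screening probabilities.* Define $U_i^\circ$ like $U_{ij}$, with $\mu_W$ in place of $\hat\mu_j$. These variables are independent across $i$. Since $W_i\Sigma_iW_i\le2W_i$,

$$E\big[n_j(\hat\mu_j-\mu_W)'J'WJ(\hat\mu_j-\mu_W)\big]\le2d .$$

As $\mathrm{clip}$ is 1-Lipschitz and $W_i\le J'WJ$, it follows that $\max_i|U_{ij}-U_i^\circ|=O_p(j)$. With probability tending to one, therefore,

$$\{i:|U_i^\circ|>(1+\delta)j^2\}\subseteq\mathcal I_j\subseteq\{i:|U_i^\circ|>(1-\delta)j^2\}.$$

Lemma 3 applies along any sequence of units, so the bounds it gives are uniform in $i$. If $\hat r_i\le\delta j$, then $\Pr(|U_i^\circ|>(1-\delta)j^2)\le\exp\{-(1-2\delta)^2j^2/2+o(j^2)\}$. By Markov's inequality, with probability tending to one,

$$k_0\le\exp\{(\ell^2-j^2)/2+3\delta j^2\}. \tag{12}$$

*Step 2: choice of $j$.* Suppose first that $\max_i\hat r_i\ge(1+\gamma)\ell$ for a fixed $\gamma\in(0,1)$. Take $j=\lceil(1+\gamma/2)\ell\rceil$. For small $\delta$, the right side of (12) tends to zero. By Lemma 3, the unit with the largest $\hat r_i$ lies in $\mathcal I_j$ with probability tending to one. So (11) holds.

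Otherwise we may assume $\max_i\hat r_i\le(1+o(1))\ell$. Let $\mathcal G_k=\{i:k\le\rho\hat r_i<k+1\}$ and $\Psi_k=\sum_{i\in\mathcal G_k}\psi(\rho\hat r_i)$. For fixed $k$, $\psi(r)\le C_kr^2/\sqrt N$ on $[0,k+1]$ for large $N$, so $\Psi_k=O(1)$ by (10). But $\sum_k\Psi_k\to\infty$. Hence the largest $h\ge1$ with $\Psi_h\ge h^{-2}$ exists and tends to infinity. It satisfies $h\le(\rho+o(1))\ell$.

Take $x=\min\{2h,\ell\}$ and $j=\lceil x\rceil$. We may assume $h/j\to\eta\in[1/2,1)$. Define

$$\phi(r)=r^2/2-\ell^2/4\ \text{ on }[0,\ell/2],\qquad \phi(r)=-(\ell-r)^2/2\ \text{ on }[\ell/2,\ell].$$

Then $\psi\le e^\phi$ and $0\le\phi'(r)\le r$. Direct substitution gives $-\phi(h)=(\ell^2-x^2)/4+(x-h)^2/2$. Since $|\mathcal G_h|e^{\phi(h+1)}\ge h^{-2}$,

$$\log|\mathcal G_h|\ge(\ell^2-x^2)/4+(1-\eta)^2j^2/2-o(j^2).$$

Each $i\in\mathcal G_h$ has $\hat r_i\ge h/\rho$. By Lemma 3,

$$\Pr\big(|U_i^\circ|>(1+\delta)j^2\big)\ge\exp\{-(1+\delta-\eta/\rho)_+^2j^2/2-o(j^2)\}.$$

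Because $\rho<1$ and $0<\eta<1$, we can choose $\delta<1/4$ so small that $(1-\eta)^2-(1+\delta-\eta/\rho)_+^2>6\delta$. The number of $i\in\mathcal G_h$ with $|U_i^\circ|>(1+\delta)j^2$ is a sum of independent indicators. Its mean is eventually at least $\exp\{(\ell^2-x^2)/4+2\delta j^2\}$, which diverges. By Chebyshev's inequality, $k_1$ exceeds half of this bound with probability tending to one. Comparison with (12), using $j\ge x$, proves (11).

*Step 3: the test on fresh data.* Condition also on the screening dates, on the event in (11). Let $\Lambda=p_j\,m'M_jm$. Since $\Pi m=m-J\mu_W$,

$$\Lambda=\frac{p_j}T\sum_{i\in\mathcal I_j}\hat r_i^2\ge c\,k_1j^{3/2}.$$

We have $0\le M_j\le M\le W$. So $\Sigma^{1/2}M_j\Sigma^{1/2}$ has norm at most $2$, and its rank is at most $d(k_0+k_1)\le2dk_1^2$. As in (6), $p_ja^{(j)\prime}m$ has mean $\Lambda$ and variance at most $2\Lambda$, and

$$E[p_jv(a^{(j)})]\le2\Lambda+8dk_1^2 .$$

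By Lemma 1,

$$Z_j=O_p(1)+(1+o_p(1))\frac{\Lambda}{\{p_jv(a^{(j)})\}^{1/2}} .$$

Finally $\Lambda/(\Lambda+k_1^2)^{1/2}\ge c\min\{\sqrt\Lambda,\Lambda/k_1\}\ge cj^{3/4}$. Thus $Z_j/j^{2/3}\xrightarrow{p}\infty$.

(c) We may take $\Sigma_i=I_d$. The sufficient statistics $X_i=\sqrt T(\bar Y_i-\bar m)$ have law $P_0=N(0,I_d)$ under the null. Under the alternative their means are a permutation of the $\theta_i=\sqrt T(m_i-\bar m)$. Put $r_i=|\theta_i|$, and note $\sum_i\theta_i=0$.

Choose $\mu$ with $\sum_i\psi(\rho r_i(\mu))=O(1)$. For large $N$, $\psi(r)\ge r^2/(2\sqrt N)$ for all $r$. Hence

$$\sum_ir_i^2+NT|\bar m-\mu|^2=\sum_ir_i(\mu)^2=O(\sqrt N),$$

and so $r_i\le r_i(\mu)+O(N^{-1/4})$. Fix $\rho_1\in(1,\rho)$. Eventually $\rho_1r_i\le\rho r_i(\mu)$ whenever $r_i>1$, while $\psi(\rho_1r_i)\le Cr_i^2/\sqrt N$ whenever $r_i\le1$. Thus $\sum_i\psi(\rho_1r_i)=O(1)$, and in particular all $r_i\le\ell/\rho_1$.

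Call $i$ *large* if $r_i>\ell/2$. For large $i$, $\psi(r_i)\le\psi(\rho_1r_i)\exp\{-(\rho_1-1)^2\ell^2/8\}$. Therefore

$$\sum_i\psi(r_i)=O(1),\qquad\sum_{i\text{ large}}\psi(r_i)\to0,\qquad\max_i\psi(r_i)\to0 .$$

Let $f_i=1+h_i$ be the density with respect to $P_0$ of $N(\theta_i,I_d)$, conditioned on $\{\theta_i'X\le\ell r_i\}$ if $i$ is large. The discarded event has probability $1-\Phi(\ell-r_i)\le\psi(r_i)/2$. So conditioning changes the permutation mixture by $o(1)$ in total variation. For large $i$,

$$\|f_i\|_2^2\le4e^{r_i^2}\Phi(\ell-2r_i)\le2N\psi(r_i)^2,\qquad r_i\le\ell\le N^{1/4}\le\sqrt N\psi(r_i).$$

For the other $i$,

$$\|h_i-\theta_i'X\|_2^2=e^{r_i^2}-1-r_i^2\le2(e^{r_i^2/2}-1)^2=2N\psi(r_i)^2 .$$

So $\|h_i-\theta_i'X\|_2\le3\sqrt N\psi(r_i)$ for every $i$. Since $\sum_i\theta_i=0$,

$$\Big\|\sum_ih_i\Big\|_2=O(\sqrt N),\qquad\sum_i\|h_i\|_2^2\le2\sum_ir_i^2+18N\sum_i\psi(r_i)^2=o(N).$$

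By Lemma 4 and the Cauchy–Schwarz inequality, average power is at most $(\alpha EL^2)^{1/2}+o(1)\le C\sqrt\alpha+o(1)$. ∎

**Proof of Proposition 1.** Let $N_g$ be the size of fitted cluster $g$, and $\bar m_g$ the average of its true means. PW's variance estimator is consistent here. With the true variance, and given the first half of the dates, their statistic is noncentral $\chi^2_{d(G-1)}$ with noncentrality

$$\Lambda_F=\frac T2\sum_gN_g|\bar m_g-\bar m|^2 .$$

(a) Write $m_i=\xi_i\delta/\sqrt T$ with $\xi_i=\pm1$, so that $N\delta^4/2\to x^2$. The standardized first-half means are $X_i\sim N(\xi_i\delta/\sqrt2,1)$. Their empirical law converges, with its second moment, to $N(0,1)$. That law has a unique optimal pair of centers, symmetric about zero, so the fitted centers converge to it (Pollard, 1982). The clusters are thus separated at a point $\hat\tau\xrightarrow{p}0$, $N_g/N\xrightarrow{p}1/2$, and the size constraint does not bind.

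The Dvoretzky–Kiefer–Wolfowitz inequality, applied within each true cluster, gives

$$\Xi\equiv\sum_i\xi_i\mathbf 1\{X_i>\hat\tau\}=\frac N2\Big\{\Phi\Big(\frac\delta{\sqrt2}-\hat\tau\Big)-\Phi\Big(-\frac\delta{\sqrt2}-\hat\tau\Big)\Big\}+O_p(\sqrt N)=\frac{N\delta}{2\sqrt\pi}(1+o_p(1)).$$

Hence $\Lambda_F=\delta^2\Xi^2N/(2N_1N_2)\xrightarrow{p}x^2/\pi$.

(b) For any $\mu$, $\Lambda_F\le\sum_gN_g^{-1}\big(\sum_{i\in g}r_i(\mu)\big)^2\le CN^{-1}\big(\sum_ir_i(\mu)\big)^2$. At the minimizing $\mu$ this tends to zero. ∎

**Proof of Theorem 3.** (a) Choose a fixed $\gamma\in(0,1)$ so small that $C_0\log\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\le\zeta/2$. Let $\mathsf C_T$ be the Chebyshev polynomial of degree $T$, and let $x_0,\dots,x_T$ be its extremal points, mapped affinely from $[-1,1]$ to $[0,1-\gamma]$. Lagrange interpolation gives weights $w_k$ such that $p(1)=\sum_kw_kp(x_k)$ for every polynomial $p$ of degree at most $T$. The weights sum to one and alternate in sign. Taking $p$ to be the rescaled Chebyshev polynomial,

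$$\sum_k|w_k|=\mathsf C_T\Big(\frac{1+\gamma}{1-\gamma}\Big)\le\Big(\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\Big)^T\le N^{\zeta/2}.$$

Let $\mathsf A=N(\mu_2,1)$ and $\mathsf F_k=x_k\mathsf A+(1-x_k)N(0,\sigma^2)$. The $T$-fold product of such a mixture is a polynomial of degree at most $T$ in its mixing weight. Hence $\mathsf A^{\otimes T}=\sum_kw_k\mathsf F_k^{\otimes T}$. With $H=\sum_kw_k^+\in[1,N^{\zeta/2}]$, this is an identity between probability laws:

$$\frac1H\mathsf A^{\otimes T}+\sum_k\frac{w_k^-}H\mathsf F_k^{\otimes T}=\sum_k\frac{w_k^+}H\mathsf F_k^{\otimes T}. \tag{13}$$

Shift the second component of each $\mathsf F_k$ by $-x_k\mu_2/(1-x_k)$, so that $\mathsf F_k$ has mean zero. As $\sigma\to\infty$, the change in total variation tends to zero and the kurtosis tends to $3/(1-x_k)\le3/\gamma$. Take $\sigma$ so large that the change is below $(NT)^{-2}$ and the kurtosis is below $\kappa=4/\gamma$.

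Under both hypotheses, give $\lfloor N/2\rfloor$ units the law $N(0,1)$. Draw the laws of the other units independently, using the shifted $\mathsf F_k$. Use the weights on the right of (13) under the null, and those on the left under the alternative. The two laws of the data differ by $o(1)$ in total variation.

Under the null all means are zero. Under the alternative, the number of units with law $\mathsf A$ is binomial with mean at least $N^{1-\zeta/2}/2$, so it exceeds $N^{1-\zeta}$ with probability tending to one. All other means are zero. Average power over these panels is at most $\alpha+o(1)$, which proves the claim.

(b) Let $w=\min\{1,1/C_0\}$, $\tau=(1+w/2)/(1+w)<1$, and $\delta=\tau^{-1/4}\ell/\sqrt T$. Note that $\delta^2\ge2w$. Under the null let all units have law $N(0,1+w)$. Under the alternative, give one unit, chosen at random, the law $N(\delta,1)$.

Take $\rho\in(\tau^{1/4},1)$. If $\sqrt T|\mu|\ge1$, the other units contribute at least $c\sqrt N$ to the sum in (3). Otherwise the chosen unit has $\rho r_i(\mu)>\ell$ for large $N$. So $\Psi(\rho)\to\infty$.

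Let $L_i$ be the likelihood ratio of unit $i$. When $i$ is the chosen unit, $\log L_i$ has variance $O(T+T\delta^2)=O(\log N)$ and mean

$$\frac T2\Big\{\log(1+w)+\frac{\delta^2-w}{1+w}\Big\}\le\frac T2\cdot\frac{\delta^2+w^2}{1+w}\le\frac{\tau T\delta^2}2=\sqrt\tau\log N .$$

Fix $\tau'\in(\sqrt\tau,1)$. Under the null, $N^{-1}\sum_iL_i\mathbf 1\{L_i\le N^{\tau'}\}$ therefore has mean tending to one and variance at most $N^{\tau'-1}$. So the mixture likelihood ratio $N^{-1}\sum_iL_i$ tends to one in $L^1$, and average power is at most $\alpha+o(1)$. ∎

# References

[1] Akgün, O. and R. Okui, 2025, Robust inference methods for latent group panel models under possible group non-separation, arXiv:2511.18550.

[2] Akgün, O., A. Pirotte, G. Urga and Z. Yang, 2025, Testing clustered equal predictive ability with unknown clusters, arXiv:2507.14621.

[3] Akritas, M.G. and N. Papadatos, 2004, Heteroscedastic one-way ANOVA and lack-of-fit tests, *Journal of the American Statistical Association*, 99.

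[4] Bonhomme, S. and E. Manresa, 2015, Grouped patterns of heterogeneity in panel data, *Econometrica*, 83.

[5] Breitung, J., C. Roling and N. Salish, 2016, Lagrange multiplier type tests for slope homogeneity in panel data models, *Econometrics Journal*, 19.

[6] Cai, T.T. and Y. Wu, 2014, Optimal detection of sparse mixtures against a given null distribution, *IEEE Transactions on Information Theory*, 60.

[7] Catoni, O. and I. Giulini, 2018, Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector, preprint.

[8] Chatterjee, A. and A. Ramdas, 2025, A martingale kernel two-sample test, preprint.

[9] Chen, Y.T. and D.M. Witten, 2023, Selective inference for $k$-means clustering, *Journal of Machine Learning Research*, 24.

[10] Delaigle, A., P. Hall and J. Jin, 2011, Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic, *Journal of the Royal Statistical Society*, Series B, 73.

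[11] Dembo, A. and O. Zeitouni, 1998, *Large Deviations Techniques and Applications*, 2nd ed., Springer.

[12] Donoho, D. and J. Jin, 2004, Higher criticism for detecting sparse heterogeneous mixtures, *Annals of Statistics*, 32.

[13] Fan, J., Y. Liao and J. Yao, 2015, Power enhancement in high-dimensional cross-sectional tests, *Econometrica*, 83.

[14] Hall, P. and C.C. Heyde, 1980, *Martingale Limit Theory and Its Application*, Academic Press.

[15] Han, Y. and J. Niles-Weed, 2024, Approximate independence of permutation mixtures, arXiv:2408.09341.

[16] Haupt, J., R.M. Castro and R. Nowak, 2011, Distilled sensing: Adaptive sampling for sparse detection and estimation, *IEEE Transactions on Information Theory*, 57.

[17] Hsu, D. and S. Sabato, 2016, Loss minimization and parameter estimation with heavy tails, *Journal of Machine Learning Research*, 17.

[18] Ingster, Yu.I., 1997, Some problems of hypothesis testing leading to infinitely divisible distributions, *Mathematical Methods of Statistics*, 6.

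[19] Kim, I. and A. Ramdas, 2024, Dimension-agnostic inference using cross U-statistics, *Bernoulli*, 30.

[20] Li, M., Y. Chen, T. Wang and Y. Yu, 2023, Robust mean change point testing in high-dimensional data with heavy tails, preprint.

[21] Liu, W., X. Yu, W. Zhong and R. Li, 2024, Projection test for mean vector in high dimensions, *Journal of the American Statistical Association*, 119.

[22] Lu, X. and L. Su, 2017, Determining the number of groups in latent panel structures with an application to income and democracy, *Quantitative Economics*, 8.

[23] Luedtke, A.R. and M.J. van der Laan, 2018, Parametric-rate inference for one-sided differentiable parameters, *Journal of the American Statistical Association*, 113.

[24] Patton, A.J. and B.M. Weller, 2019, Testing for unobserved heterogeneity via $k$-means clustering, arXiv:1907.07582. Published in *Journal of Business & Economic Statistics*, 41, 2023.

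[25] Pesaran, M.H. and T. Yamagata, 2008, Testing slope homogeneity in large panels, *Journal of Econometrics*, 142.

[26] Pollard, D., 1982, Quantization and the method of $k$-means, *IEEE Transactions on Information Theory*, 28.

[27] Raiola, A. and N. Salish, 2025, Detection boundaries for panel slope homogeneity tests under small-group heterogeneity, arXiv:2510.22841.

[28] Stoepker, I.V., R.M. Castro, E. Arias-Castro and E. van den Heuvel, 2024, Anomaly detection for a large number of streams: A permutation-based higher criticism approach, *Journal of the American Statistical Association*, 119.

[29] Wu, Y. and P. Yang, 2019, Chebyshev polynomials, moment matching, and optimal estimation of the unseen, *Annals of Statistics*, 47.
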